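\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\df}{\mathfrak d}
\newcommand{\one}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Slow Manifolds of Optimal Accuracy]{Slow Manifolds of Optimal Accuracy for Evolution Equations without Spectral Gaps}
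\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much of Fenichel's theorem survives for fast-slow evolution equations whose slow operator is self-adjoint with arbitrary spectrum. Exact slow manifolds exist for all admissible nonlinearities if and only if a spectral gap condition holds. Without any gap condition, we construct a manifold, as smooth as the nonlinearities, whose flow tracks the full semiflow and is tracked by it up to an error $\exp(-c\epsilon^{-2\delta})$. Here $1-\delta$ is the regularity lost by the slow nonlinearity. Whenever the gap condition fails, this error is optimal up to the value of $c$. For reaction-diffusion systems the error is $\exp(-c/\epsilon^2)$, and on the three-dimensional torus there is a smooth system which has no slow manifold for any $\epsilon\in(0,1]$. The main tool is a Lyapunov-Perron method in which the spectral splitting moves in time.
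\end{abstract}

\maketitle

\section{Introduction}

This paper is about the reduction of fast-slow evolution equations
\begin{equation}\label{eq:main}
\begin{aligned}
\epsilon\partial_tu&=Au+f(u,v),\\
\partial_tv&=Bv+g(u,v)
\end{aligned}
\end{equation}
to a closed equation for the slow variable. The operators $A$ and $B$ may both be unbounded, $\epsilon>0$ is small, and the critical manifold $S_0=\{Au+f(u,v)=0\}$ attracts in the fast directions.

For ordinary differential equations, Fenichel's theorem \cite{Fen} gives a complete answer. The set $S_0$ perturbs to an attracting invariant graph $u=h^\epsilon(v)$, and every nearby orbit is tracked by an orbit on this graph. The persistence theory of Bates, Lu and Zeng \cite{BLZ} carries this over to bounded $B$. If $B$ is a Laplacian, however, some modes of $v$ decay faster than $u$, however small $\epsilon$ is. Hummel and Kuehn \cite{HK} dealt with this by splitting the slow space at a spectral level of order $1/\zeta$ and constructing slow manifolds $S_{\epsilon,\zeta}$ over the low modes; see also \cite{EHK,KS1}. Their construction needs a large gap in the spectrum of $B$. As they point out, this excludes the Laplacian on $\R^d$ and, as a rule, on bounded domains of dimension $d\geq2$. There they prove an approximation by the slow subsystem, with an error algebraic in $\epsilon$. Recently, Kuehn and Sulzbach \cite{KS2} proposed to insert an artificial gap into the operator. The modified equation has an invariant manifold, and their comparison with the original dynamics is of first order in the reciprocal of the spectral level.

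Two questions remain. Does Fenichel's theorem really fail without a gap? If it does, how accurately can the fast variable still be eliminated?

The theory of inertial manifolds does not settle them. The counterexamples in \cite{EKZ,Zel} exclude finite-dimensional manifolds of a certain regularity, whereas a slow manifold could be a graph over the entire infinite-dimensional slow space. On the positive side, the approximate inertial manifolds of \cite{FMT,DT} need no gap, but their errors are at best exponentially small in the spectral level.

We answer both questions for self-adjoint $B$. Suppose that $g$ loses $1-\delta$ powers of $B$, where $0<\delta\leq1$; for reaction terms, $\delta=1$. In non-technical form, the results are the following.
\begin{itemize}
\item Every system \eqref{eq:main} with given $B$ and $\delta$ has a slow manifold for small $\epsilon$ if and only if
\begin{equation}\label{eq:gap}
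\sup_{\mu\geq1}\ \mu^{\delta-1}\dist(\mu,\sigma(-B))=\infty.
\end{equation}
Otherwise there is a system in which, for every small $\epsilon$, two bounded complete orbits pass through the same $v$ with values of $u$ at least $\exp(-C\epsilon^{-2\delta})$ apart; see Theorem~\ref{thm:gap}.
\item Whatever the spectrum of $B$, there is a manifold near $S_0$, as smooth as $f$ and $g$, which carries a closed reduced equation. Every orbit of \eqref{eq:main} is tracked by a reduced orbit, and conversely, with relative error
\[
C\big(\e^{-ct/\epsilon}+\e^{\omega t}\exp(-c\epsilon^{-2\delta})\big).
\]
Bounded complete orbits stay within $O(\exp(-c\epsilon^{-2\delta}))$ of the manifold for all times. This is our main result, Theorem~\ref{thm:main}. By the previous item, the error is optimal.
\item The obstruction occurs for local reaction terms. On every closed manifold or Neumann domain whose Laplacian has bounded spectral gaps, there is a smooth reaction-diffusion system with a linear fast equation which has no slow manifold for any $\epsilon\in(0,1]$. On $\T^d$, $d\geq3$, reaction-diffusion systems also show that $\exp(-c/\epsilon^2)$ is optimal; see Theorem~\ref{thm:rd}.
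\end{itemize}

The new technical step is to let the level at which the spectrum is split depend affinely on time. A mode is then close to the level only briefly, and the Green's function gains a Gaussian factor which does the work of the gap. An increasing level produces the manifold, and a decreasing level produces the tracking orbits. Both constructions are contraction arguments.

Several ingredients have a history. Quadratic time weights, and lower bounds $\e^{-Ct^2}$ for solutions of linear parabolic equations, belong to the theory of backward uniqueness \cite{AN}. A recent treatment, with a combination of norms similar to \eqref{eq:norm}, is \cite{KX}, and related logarithmic estimates on attractors are in \cite{PR,Zel}. The use of $L^2$ norms in the Lyapunov-Perron method is due to Miklav\v ci\v c \cite{Mik}. Finding a tracking orbit by extending a solution by zero is standard when there is a gap \cite{Zel}. In the counterexamples, a solution is driven up the spectrum one mode at a time, as in Meshkov's example \cite{Mes}, and the time-dependent coefficients are generated by additional unknowns, as in \cite{EKZ}. We add a feedback from the fast variable which makes the slow components of two solutions meet exactly, and we use null controllability to pass between modes on general domains.

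Section~\ref{sec:prelim} contains the assumptions and the linear estimates. Section~\ref{sec:gap} characterizes the existence of exact slow manifolds, and Section~\ref{sec:slow} proves the main theorem. Reaction-diffusion systems are treated in Section~\ref{sec:ex}, and Section~\ref{sec:out} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions}\label{sec:ass}
We call \eqref{eq:main} \emph{admissible} if the following conditions hold.
\begin{enumerate}[(i)]
\item $A$ generates a $C_0$-semigroup on a Banach space $X$, with interpolation scale $(X_\alpha)$ and $X_1=D(A)$ as in \cite{HK}. For some $\gamma\in(0,1]$, some $\omega_A<0$ and all $t>0$,
\[
\|\e^{tA}\|_{\mathcal B(X_1)}\leq M_A\e^{\omega_At},\qquad
\|\e^{tA}\|_{\mathcal B(X_\gamma,X_1)}\leq C_At^{\gamma-1}\e^{\omega_At}.
\]
\item $B$ is self-adjoint on a real Hilbert space $Y$ and $B\leq-1$. We put $Y_\alpha=D((-B)^\alpha)$ with norm $\|(-B)^\alpha\cdot\|_Y$.
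\item Let $Z=X_1\times Y_1$ and $\delta\in(0,1]$. The maps $f\colon Z\to X_\gamma$ and $g\colon Z\to Y_\delta$ are globally Lipschitz and vanish at $0$. With respect to $u$, the map $f$ has a Lipschitz constant $L_f>0$ with
\begin{equation}\label{eq:nh}
L_fC_A\Gamma(\gamma)<|\omega_A|^\gamma.
\end{equation}
\end{enumerate}
Inequality \eqref{eq:nh} says that $S_0$ attracts. It is the part of the contraction condition of \cite[Section 5.1]{HK} which concerns the fast equation, taken at $\epsilon=0$. Any self-adjoint generator satisfies (ii) once a multiple of $v$ has been moved into $g$. Non-symmetric terms of lower order can be moved into $g$ as well. No compactness is assumed.

We write $\theta=1-\delta$, $z=(u,v)$, $|\cdot|$ for the norms of $X_1$ and $Y_1$, and $|z|=|u|+|v|$. After multiplying the norm of $Y$ by a constant, we may assume that $L_f$ is a Lipschitz constant of $f$ on $Z$. Let $L_g$ be one of $g$. We fix $c_0\in(0,|\omega_A|/2)$ such that
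\[
q:=L_fC_A\Gamma(\gamma)(|\omega_A|-c_0)^{-\gamma}<1.
\]
Since $L_f\|A^{-1}\|_{\mathcal B(X_\gamma,X_1)}\leq q$, the critical manifold is the graph of a Lipschitz map $h^0\colon Y_1\to X_1$ with $h^0(0)=0$.

Solutions are mild solutions, continuous in $Z$. We have $\|\e^{tB}\|_{\mathcal B(Y_\delta,Y_1)}\leq t^{-\theta}$. Hence the variation of constants map has Lipschitz constant at most $q+L_g\Gamma(\delta)\omega^{-\delta}$ in the norm $\sup_{t\geq0}\e^{-\omega t}|z(t)|$. Taking $\omega$ large, we obtain a global semiflow with
\begin{equation}\label{eq:growth}
|z(t)-z'(t)|\leq C\e^{\omega t}|z(0)-z'(0)|\qquad(t\geq0),
\end{equation}
where $C$ and $\omega$ do not depend on $\epsilon$.

Throughout, $\chi\colon\R\to[0,1]$ is a fixed smooth non-decreasing function with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$.

\subsection{Exact Slow Manifolds}
To make the negative results as strong as possible, we ask for very little. A \emph{slow manifold} is a closed, forward invariant subset of $Z$ which attracts bounded sets and on which $(u,v)\mapsto v$ is injective. Let $\cK_\epsilon$ be the union of all bounded complete orbits; this is the global attractor if there is one. We define the \emph{slaving defect}
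\[
\df(\epsilon):=\sup\{|u-u'|:(u,v),(u',v)\in\cK_\epsilon\}.
\]
A closed set which attracts bounded sets contains $\cK_\epsilon$. Thus there is no slow manifold if $\df(\epsilon)>0$. Moreover, every map $h\colon Y_1\to X_1$, continuous or not, satisfies
\begin{equation}\label{eq:anygraph}
\sup_{(u,v)\in\cK_\epsilon}|u-h(v)|\geq\df(\epsilon)/2.
\end{equation}

\begin{remark}
For Lipschitz graphs, attraction is automatic. Let the graph of $h\colon Y_1\to X_1$ be forward invariant, and compare the solutions starting at $(u_0,v_0)$ and $(h(v_0),v_0)$. Put $\Delta_0=|u_0-h(v_0)|$. Up to time $N\epsilon\leq1$, their slow components differ by at most $C(N\epsilon)^\delta\Delta_0$, by \eqref{eq:growth}. The fast equation, estimated with the weight $\e^{c_0t/\epsilon}$, then gives
\[
|u-h(v)|(N\epsilon)\leq C\big(\e^{-c_0N}+(1+\operatorname{Lip}h)(N\epsilon)^\delta\big)\Delta_0 .
\]
So the graph is a slow manifold as soon as $(1+\operatorname{Lip}h)\epsilon^\delta$ is small.
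\end{remark}

\subsection{Estimates for a Moving Spectral Cut}\label{sec:cut}
Let $P_\mu=\one_{[1,\mu]}(-B)$. For $\zeta>0$ we set
\[
\Lambda=\frac1{4\zeta},\qquad P=P_{4\Lambda},\qquad Q=1-P,\qquad Y_S^\zeta=PY_1,\qquad Y_F^\zeta=QY_1.
\]
On $Y_S^\zeta$ the operator $B$ is bounded, so $\e^{tB}$ is defined there for all $t\in\R$. Let $k\geq1$ be a constant, to be fixed in \eqref{eq:k}. We assume $\Lambda^\delta\geq k$ and $\epsilon\leq c_0\zeta$, and put
\begin{equation}\label{eq:par}
a=k^2\Lambda^{2\theta},\qquad T=\Lambda/a.\qquad\text{Then}\quad k\leq\sqrt a\leq\Lambda,\quad \Lambda T=k^{-2}\Lambda^{2\delta}.
\end{equation}

A \emph{cut} is an affine function $\mu\colon J\to[\Lambda,4\Lambda]$ with slope $\pm a$ on a compact interval $J=[t_-,t_+]\ni0$. Let $\phi(t)=\int_0^t\mu$. For a Banach space $E$, let $\cR(J,E)$ be the space of functions $J\to E$ which have one-sided limits everywhere. It is complete in the norm
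\begin{equation}\label{eq:norm}
\|w\|=\sup_J\e^{\phi}\|w\|_E+a^{1/4}\Big(\int_J\e^{2\phi}\|w\|_E^2\dd t\Big)^{1/2}.
\end{equation}
For $t,s\in J$, put $\mu_{t,s}=\mu(t)$ if the cut increases and $\mu_{t,s}=\mu(s)$ if it decreases. We define
\[
G(t,s)=\begin{cases}\e^{(t-s)B}(1-P_{\mu_{t,s}}),&t\geq s,\\-\e^{(t-s)B}P_{\mu_{t,s}},&t<s,\end{cases}
\]
and
\[
\cG F(t)=\int_JG(t,s)F(s)\dd s,\qquad \cA F(t)=\frac1\epsilon\int_{t_-}^t\e^{(t-s)A/\epsilon}F(s)\dd s .
\]

\begin{lemma}\label{lem:lin}
For every cut the following assertions hold.
\begin{enumerate}[(a)]
\item For $s\in J$, $y\in Y_1$ and $x\in X_1$,
\[
\|G(\cdot,s)y\|\leq3\e^{\phi(s)}|y|,\qquad\|\one_{[s,t_+]}\e^{(\cdot-s)A/\epsilon}x\|\leq2M_A\e^{\phi(s)}|x|.
\]
\item The operator $\cG\colon\cR(J,Y_\delta)\to\cR(J,Y_1)$ has norm at most $\kappa:=C_\delta k^{-\delta}$, where $C_\delta$ depends only on $\delta$. The operator $\cA\colon\cR(J,X_\gamma)\to\cR(J,X_1)$ has norm at most $q/L_f$.
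\item If the cut decreases, then each of the functions
\[
\cG F(t)-\int_{t_-}^t\e^{(t-s)B}F(s)\dd s,\qquad G(t,0)y-\one_{\{t\geq0\}}\e^{tB}y
\]
has the form $\e^{tB}y_*$ with $y_*\in Y_S^\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $G(t,s)=\one_{\{t\geq s\}}\e^{(t-s)B}-P_{\mu_{t,s}}\e^{(t-s)B}P$. This gives (c). It also shows that all functions in the lemma have one-sided limits, since $\mu\mapsto P_\mu$ has strong one-sided limits.

By the spectral theorem we may take $Y$ to be an $L^2$ space on which $-B$ is multiplication by a function $\lambda\geq1$. Since $\phi$ is quadratic,
\[
\phi(t)-\phi(s)=\mu_{t,s}(t-s)-\tfrac a2(t-s)^2
\]
for both signs of the slope. The multiplier $G(t,s;\lambda)$ vanishes unless $(\lambda-\mu_{t,s})(t-s)\geq0$. Therefore
\begin{equation}\label{eq:kernel}
\e^{\phi(t)-\phi(s)}|G(t,s;\lambda)|\leq\e^{-|\lambda-\mu_{t,s}||t-s|}\,\e^{-a(t-s)^2/2}.
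\end{equation}
The Gaussian $\e^{-a\tau^2/2}$ has $L^1$ norm $(2\pi/a)^{1/2}$ and $L^2$ norm $(\pi/a)^{1/4}$. This proves the first half of (a).

To estimate $\cG$, consider first the part $\lambda\leq8\Lambda$, on which $|y|\leq(8\Lambda)^\theta\|y\|_{Y_\delta}$. We keep only the Gaussian in \eqref{eq:kernel} and apply Young's inequality in time, from $L^2$ to $L^2$ and from $L^2$ to $L^\infty$, pointwise in the spectral variable. Squaring and integrating over that variable bounds this part of $\cG$ by
\[
(8\Lambda)^\theta a^{-1/2}\big(\sqrt{2\pi}+\pi^{1/4}\big)\leq32/k.
\]
For $\lambda>8\Lambda$ only $\tau=t-s\geq0$ contributes, and $\lambda^\theta\e^{-(\lambda-\mu_{t,s})\tau}\leq\lambda^\theta\e^{-\lambda\tau/2}\leq(2/\tau)^\theta$. By Young's inequality in $L^2$ and in $L^\infty$, this part of $\cG$ has norm at most
\[
\int_0^\infty(2/\tau)^\theta\e^{-a\tau^2/2}\dd\tau=C'_\delta a^{-\delta/2}\leq C'_\delta k^{-\delta}.
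\]

Finally, $\mu\leq c_0/\epsilon$. So the weighted kernel of $\cA$ is bounded by
\[
C_A\epsilon^{-\gamma}\tau^{\gamma-1}\e^{-(|\omega_A|-c_0)\tau/\epsilon},
\]
whose integral is $q/L_f$. The second half of (a) follows from $(|\omega_A|-c_0)/\epsilon\geq4\Lambda\geq\sqrt a$.
\end{proof}

We now put
\[
C_0=\frac{2(2M_A+3)}{1-q},\qquad C_1=C_0+\frac{1+C_0}{1-q},
\]
and fix $k$ so large that
\begin{equation}\label{eq:k}
\kappa L_gC_1\leq\tfrac12 .
\end{equation}
Then $\cN z:=(\cA f(z),\cG g(z))$ is a contraction of $\cR(J,Z)$ with constant $q+\kappa L_g\leq(1+q)/2$, and $\cN0=0$. This yields:

\begin{corollary}\label{cor:fix}
For every cut and every $b\in\cR(J,Z)$, the equation $z=b+\cN z$ has a unique solution. The solutions for $b$ and $b'$ satisfy $\|z-z'\|\leq\frac2{1-q}\|b-b'\|$.
\end{corollary}

\section{Problems with Exact Slow Manifolds}\label{sec:gap}

\begin{theorem}\label{thm:gap}
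Let $B$ satisfy assumption (ii) and let $\delta\in(0,1]$.
\begin{enumerate}[(a)]
\item If \eqref{eq:gap} holds, then every admissible system has a slow manifold for all small $\epsilon$.
\item If \eqref{eq:gap} fails, then there is an admissible system with $X=\R$, $A=-1$ and bounded, $\epsilon$-independent $f=f(v)$ and $g$, such that
\[
\df(\epsilon)\geq\exp(-C\epsilon^{-2\delta})\qquad\text{for all small }\epsilon>0.
\]
\end{enumerate}
\end{theorem}

Part (a) is essentially the construction of \cite{HK}, and the new assertion is (b). For the Laplacian on the circle, \eqref{eq:gap} means $\delta>\frac12$. So this restriction, which appears in \cite[Section 6.1]{HK}, is sharp for the abstract theory. For the Laplacian on $\R^d$, condition \eqref{eq:gap} fails for every $\delta$.

\begin{proof}[Proof of (a)]
Choose $\mu$ with $D:=\dist(\mu,\sigma(-B))\geq N\mu^\theta$ for a large $N$, and let $\epsilon\leq c_0/\mu$. Define $G$, $\cG$, $\cA$ and $\cN$ as above, but with this constant $\mu$, with $J=(-\infty,0]$ or $J=\R$, and with the norm $\sup_J\e^{\mu t}|z(t)|$. For $\lambda\in\sigma(-B)$ we have
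\[
\lambda^\theta\e^{-|\lambda-\mu||\tau|}\leq\big(\mu^\theta+(2/|\tau|)^\theta\big)\e^{-D|\tau|/2},
\]
and the right-hand side has integral $O(N^{-\delta})$. Hence $\cN$ is a contraction. The solutions of \eqref{eq:main} on $(-\infty,0]$ of finite norm are exactly the fixed points of $z=(0,\e^{tB}p)+\cN z$ with $p\in P_\mu Y_1$. Their values at $0$ form a forward invariant Lipschitz graph $S$ over $P_\mu Y_1$.

Given a solution $z$ on $[0,\infty)$, let $z^+$ be its extension by zero and solve
\[
w=-\big(\one_{\{t\geq0\}}\e^{tA/\epsilon}u(0),\,G(t,0)v(0)\big)+\cN(z^++w)-\cN z^+
\]
on $\R$, with the last difference taken under the integrals. Then $z^++w$ is a complete solution on $S$, and $|w(t)|\leq C\e^{-\mu t}|z(0)|$.
\end{proof}

\begin{proof}[Proof of (b)]
\emph{Step 1: a curve which climbs the spectrum.}
There is $D$ such that $\dist(\mu,\sigma(-B))<D\mu^\theta$ for all $\mu\geq1$. Take $\mu_0\geq1$ with $4D\mu_0^\theta\leq\mu_0$, and let $\mu_{n+1}=\mu_n+4D\mu_n^\theta\leq2\mu_n$. The intervals $\{|\lambda-\mu_n|<D\mu_n^\theta\}$ are disjoint and meet $\sigma(-B)$. Choose vectors $y_n$ in the corresponding spectral subspaces, orthonormal in $Y_1$.

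Let $m\colon[0,t_\infty)\to[\mu_1,\infty)$ be the maximal solution of $\dot m=m^{2\theta}$, $m(0)=\mu_1$. When $\mu_n\leq m(t)\leq\mu_{n+1}$, put
\[
y(t)=\cos\vartheta\;y_n+\sin\vartheta\;y_{n+1},\qquad\vartheta=\frac\pi2\,\chi\Big(\frac{m(t)-\mu_n}{\mu_{n+1}-\mu_n}\Big).
\]
For $t<0$ put $y(t)=y_1$, and extend $m$ continuously so that it is affine on $[-1,0]$ and equals $-1$ for $t\leq-1$. Let $W=\dot y-By-my$. For $t\geq0$, the vector $y$ and its derivatives have spectral support in $\{|\lambda-m|\leq6Dm^\theta,\ \lambda\geq3m/8\}$, and
\[
|\dot y|+|W|\leq Cm^\theta,\qquad|\dot W|\leq Cm^{2\theta}.
\]
In particular, $W$ is bounded in $Y_\delta$.

\emph{Step 2: the nonlinearities.}
Let $r(t)=\e^{-t}m(t)^{-2}$ for $t\geq0$ and $r(t)=r(0)$ for $t<0$. Let $\beta(t)=\chi(t+1)$, and let $\pi_r$ be the radial retraction onto the ball of radius $r$. Write $v=sy_0+v^\perp$ with $v^\perp\perp y_0$. Put $\bar s=\min\{1,\max\{0,s\}\}$ and $t=\log(\bar s/(1-\bar s))\in[-\infty,\infty]$. We define
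\begin{align*}
f(v)&=\langle\pi_{r(t)}v^\perp,y(t)\rangle_{Y_1},\\
g(u,v)&=\bar s(1-\bar s-B)y_0+f(v)W(t)-\beta(t)(\pi_{r(t)}u)\,y(t),
\end{align*}
where $f$ and the last two terms of $g$ are zero for $t\geq t_\infty$. These three terms are bounded and uniformly Lipschitz in $(u,v^\perp)$, with values in $\R$ and $Y_\delta$. They tend to zero uniformly as $t\uparrow t_\infty$. They do not depend on $t$ for $t\leq-1$, and by Step 1 their local Lipschitz constants in $t$ are $O(\e^{-|t|})$. Since $\mathrm dt/\mathrm ds\leq4\e^{|t|}$, the system is admissible.

The coordinate $s$ solves the logistic equation, and we take $s(t)=\e^t/(1+\e^t)$. Then $(0,s(t)y_0)$ is a bounded complete solution. Furthermore, $(u(t),s(t)y_0+b(t)y(t))$ is a solution as long as $|u|,|b|\leq r(t)$ and
\begin{equation}\label{eq:ode}
\epsilon\dot u=-u+b,\qquad\dot b=-mb-\beta u.
\end{equation}

\emph{Step 3: the slow components meet.}
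Consider the solution of \eqref{eq:ode} with $b=\e^t$ and $u=\e^t/(1+\epsilon)$ for $t\leq-1$. Let $t_*$ be the first zero of $b$, or $t_\infty$ if there is none. Before $t_*$ we have $0<u,b\leq1$, and $\varrho=u/b$ satisfies
\[
\dot\varrho=(m-1/\epsilon)\varrho+1/\epsilon+\beta\varrho^2.
\]
Let $\epsilon$ be small, and let $t_1,t_2,t_3$ be the times at which $m$ equals $1/(4\epsilon)$, $2/\epsilon$, $3/\epsilon$. From $\mathrm dt=m^{-2\theta}\mathrm dm$ we get
\[
c\,\epsilon^{1-2\delta}\leq t_3-t_2\leq t_3-t_1\leq C\epsilon^{1-2\delta},\qquad t_3\leq\int_0^{t_3}m\dd t\leq C\epsilon^{-2\delta}.
\]
At $\varrho=\frac12$ we always have $\dot\varrho>0$, and at $\varrho=2$ we have $\dot\varrho<0$ if $t\leq t_1$. Thus $\varrho\geq\frac12$ before $t_*$, and $\varrho\leq2$ up to $t_1$. Hence $\dot b\geq-(m+2)b$ up to $t_1$. It follows that $t_*>t_1$ and $u(t_1)\geq\exp(-C\epsilon^{-2\delta})$.

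For $t_2\leq t<t_*$ we have $\partial_t\varrho^{-1}\leq-\varrho^{-1}/\epsilon-1$, and therefore
\[
0<\varrho^{-1}\leq(2+\epsilon)\e^{-(t-t_2)/\epsilon}-\epsilon .
\]
So $t_*\leq t_2+\epsilon\log(3/\epsilon)<t_3$. Consequently $b(t_*)=0$ and
\[
u(t_*)\geq\e^{-(t_3-t_1)/\epsilon}u(t_1)\geq\exp(-C\epsilon^{-2\delta}).
\]
We multiply $(u,b)$ by $r(t_*)\geq\epsilon^2\e^{-t_3}/9$. As $r$ is non-increasing, this gives a bounded solution of the nonlinear system on $(-\infty,t_*]$. Its forward continuation is bounded because $f$ and $g$ are. At time $t_*$ it has the same slow component as $(0,s(t)y_0)$, which proves the claim.
\end{proof}

\section{Slow Manifolds without Spectral Gaps}\label{sec:slow}

We now show that the defect found in Theorem~\ref{thm:gap} is the worst that can occur. We construct a graph $S_{\epsilon,\zeta}=K(Y_S^\zeta)$, where
\[
K(p)=(0,p)+h^{\epsilon,\zeta}(p),\qquad h^{\epsilon,\zeta}\colon Y_S^\zeta\to X_1\times Y_F^\zeta .
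\]
It carries the reduced equation
\begin{equation}\label{eq:red}
\partial_tp=Bp+Pg(K(p)),\qquad p\in Y_S^\zeta .
\end{equation}
This is an ordinary differential equation in $Y_S^\zeta$. It is finite-dimensional if $B$ has compact resolvent.

\begin{theorem}\label{thm:main}
Let \eqref{eq:main} be admissible. There are $\zeta_0,c,C,\omega>0$, depending only on the constants in Section~\ref{sec:ass}, such that for $0<\zeta\leq\zeta_0$ and $0<\epsilon\leq c_0\zeta$ there is a map $h^{\epsilon,\zeta}$ with the following properties. Here
\[
E_\zeta=\exp(-c\zeta^{-2\delta}),\qquad T=k^{-2}(4\zeta)^{1-2\delta}.
\]
\begin{enumerate}[(a)]
\item \emph{Regularity.} $K$ is Lipschitz with constant $C$. If $f$ and $g$ are of class $C^\ell$, $1\leq\ell\leq\infty$, then so is $K$.
\item \emph{Attraction.} Every solution $z=(u,v)$ of \eqref{eq:main} on $[t-T,t]$ satisfies
\[
|z(t)-K(Pv(t))|\leq CE_\zeta|z(t-T)|.
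\]
\item \emph{Distance to $S_0$.} $|K(p)-(h^0(p),p)|\leq C(\zeta|Bp|+\zeta^\delta|p|)$ for $p\in Y_S^\zeta$.
\item \emph{Tracking in both directions.} For every solution $z$ of \eqref{eq:main} on $[0,\infty)$ there is a solution $p$ of \eqref{eq:red} such that
\begin{equation}\label{eq:track}
|z(t)-K(p(t))|\leq C\big(\e^{-t/(4\zeta)}+\e^{\omega t}E_\zeta\big)R\qquad(t\geq0)
\end{equation}
with $R=|z(0)|$. Conversely, for every solution $p$ of \eqref{eq:red} there is a solution $z$ of \eqref{eq:main} such that \eqref{eq:track} holds with $R=|p(0)|$.
\item \emph{Orbits without an initial layer.} For every $p\in Y_S^{2\zeta}$ there is a solution of \eqref{eq:main} with $P_{1/(2\zeta)}v(0)=p$ and
\[
|z(t)-K(Pv(t))|\leq C\e^{\omega t}E_\zeta|p|\qquad(t\geq0).
\]
\end{enumerate}
\end{theorem}

The most accurate choice is $\zeta=\epsilon/c_0$. The second term in \eqref{eq:track} then remains of order $\exp(-c'\epsilon^{-2\delta})$ up to times of order $\epsilon^{-2\delta}$.

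\begin{corollary}\label{cor:opt}
If $\cK_\epsilon$ is bounded uniformly in $\epsilon$, then $\df(\epsilon)\leq C\exp(-c\epsilon^{-2\delta})$ for small $\epsilon$. If \eqref{eq:gap} fails, then there is an admissible system for which every graph over the slow variable has error at least $\exp(-C\epsilon^{-2\delta})$ on $\cK_\epsilon$, although $\cK_\epsilon$ is uniformly bounded.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}(b). The second follows from Theorem~\ref{thm:gap}(b) and \eqref{eq:anygraph}. There $f$ and $g$ are bounded, so variation of constants bounds $\cK_\epsilon$ uniformly.
\end{proof}

The rest of this section proves Theorem~\ref{thm:main}. We use the notation of Section~\ref{sec:cut}, define $\zeta_0$ by $(4\zeta_0)^{-\delta}=k$, and take $E_\zeta=\e^{-\Lambda T/2}$. By \eqref{eq:par} this has the asserted form.

\subsection{Existence and Differentiability}\label{sec:exist}
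We use the increasing cut $\mu(t)=4\Lambda+at$ on $J=[-T,0]$. It satisfies $\phi(t)\leq3\Lambda t$. For $p\in Y_S^\zeta$ and $z_-=(u_-,v_-)\in Z$ let
\[
b(p,z_-)(t)=\big(\e^{(t+T)A/\epsilon}u_-,\ G(t,-T)v_-+P_{\mu(t)}\e^{tB}p\big).
\]
The last term equals $-G(t,0)p$ for $t<0$ and $p$ for $t=0$, so it obeys the Gaussian bound used for Lemma~\ref{lem:lin}(a). Hence
\begin{equation}\label{eq:b}
\|b(p,z_-)\|\leq(2M_A+3)\big(|p|+\e^{-3\Lambda T}|z_-|\big).
\end{equation}
Let $z_p$ be the solution of $z_p=b(p,0)+\cN z_p$, and define
\[
K(p):=z_p(0).
\]
Since $PG(0,s)=0$, the $Y_S^\zeta$-component of $K(p)$ is $p$. By Corollary~\ref{cor:fix}, $K$ is Lipschitz with constant $C_0$. We stress that $z_p$ need not solve \eqref{eq:main}; it may jump when the cut crosses an eigenvalue.

Elements of $\cR(J,Z)$ have relatively compact range, and \eqref{eq:norm} is equivalent to the supremum norm. Composition with a $C^\ell$ map is therefore a $C^\ell$ operation on this space. Thus $\cN$ is $C^\ell$ if $f$ and $g$ are, and the implicit function theorem shows that $p\mapsto z_p$ is $C^\ell$. This proves (a).

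\subsection{Attraction of Trajectories}
Let $z$ solve \eqref{eq:main} on $[-T,0]$. For fixed $t$, we express $(1-P_{\mu(t)})v(t)$ by variation of constants from time $-T$, and $P_{\mu(t)}v(t)$ by variation of constants backwards from time $0$. The result is
\begin{equation}\label{eq:rep}
z=b(Pv(0),z(-T))+\cN z.
\end{equation}
Corollary~\ref{cor:fix} and \eqref{eq:b} give $\|z-z_{Pv(0)}\|\leq C_0\e^{-3\Lambda T}|z(-T)|$. After a shift of time we obtain
\begin{equation}\label{eq:slave}
|z(t)-K(Pv(t))|\leq C_0\e^{-3\Lambda T}|z(t-T)|,
\end{equation}
which implies (b).

\subsection{Distance to the Critical Manifold}
We keep the cut of Section~\ref{sec:exist}. Let $z^0=(h^0(p),p)$ and $r=Bp+g(z^0)$. The constant function $z^0$ solves \eqref{eq:main} with $g-r$ in place of $g$. As in \eqref{eq:rep},
\[
z^0=b(p,z^0)-(0,\cG r)+\cN z^0 .
\]
Therefore $|z^0-K(p)|\leq C(\e^{-3\Lambda T}|z^0|+\|\cG r\|)$. By Lemma~\ref{lem:lin}(a),
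\[
\|\cG Pr\|\leq3|Pr|\int_J\e^{\phi}\dd s\leq4\zeta\big(|Bp|+\zeta^{-\theta}L_g|z^0|\big).
\]
Moreover, $|\cG Qr(t)|\leq|B^{-1}Qg(z^0)|\leq\zeta^\delta L_g|z^0|$ for all $t$, and the constant function $1$ has norm at most $2$. Since $|z^0|\leq C|p|$ and $\e^{-3\Lambda T}\leq C\zeta^\delta$, assertion (c) follows.

\subsection{Approximation by the Reduced Flow}
Now we use the decreasing cut $\mu(t)=2\Lambda-at$ on $J=[-T,T]$. Let $\one_-$ and $\one_+$ be the indicator functions of $[-T,0)$ and $[0,T]$, and let $\|w\|_\pm=\|\one_\pm w\|$. For $y\in Y_S^\zeta$, let $z^y=(u^y,v^y)$ be the solution of
\begin{equation}\label{eq:zy}
z^y=(0,\e^{tB}y)+\cN z^y .
\end{equation}
By Lemma~\ref{lem:lin}(c), $z^y$ does solve \eqref{eq:main} on $J$. Since $\phi(t)-\phi(t-T)\leq3\Lambda T$ for $t\in[0,T]$, estimate \eqref{eq:slave} gives
\begin{equation}\label{eq:aged}
\|z^y-K(Pv^y)\|_+\leq C_0\|z^y\|_- .
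\end{equation}

\emph{Step 1: from the full to the reduced equation.}
Let $z$ solve \eqref{eq:main} for $t\geq0$, and put $b=(\one_+\e^{tA/\epsilon}u(0),G(t,0)v(0))$. Since $f$ and $g$ vanish at $0$, variation of constants and Lemma~\ref{lem:lin}(c) show that
\[
\one_+z=(0,\e^{tB}y)+b+\cN(\one_+z)
\]
for some $y\in Y_S^\zeta$. Comparing with \eqref{eq:zy} for this $y$, we get
\begin{equation}\label{eq:zzy}
\|\one_+z-z^y\|\leq C_0|z(0)| .
\end{equation}
Because $\kappa L_gC_0\leq\frac12$, there is $p\in\cR(J,Y_S^\zeta)$ with
\[
p=\e^{tB}y+P\cG\big[\one_-g(z^y)+\one_+g(K(p))\big].
\]
By Lemma~\ref{lem:lin}(c), $p$ solves \eqref{eq:red} on $[0,T]$. Subtracting \eqref{eq:zy} gives $\|p-Pv^y\|\leq\kappa L_g\|K(p)-z^y\|_+$. With \eqref{eq:aged} it follows that
\[
\|K(p)-z^y\|_+\leq C_0\|p-Pv^y\|+C_0\|z^y\|_-\leq\tfrac12\|K(p)-z^y\|_++C_0\|z^y\|_- .
\]
Together with \eqref{eq:zzy}, this yields $\|z-K(p)\|_+\leq C|z(0)|$.

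\emph{Step 2: from the reduced to the full equation.}
Let $p$ solve \eqref{eq:red}. By Lemma~\ref{lem:lin}(c) there is $y\in Y_S^\zeta$ with
\[
\one_+p=\e^{tB}y+G(t,0)p(0)+P\cG[\one_+g(K(p))].
\]
We take $z=z^y$ and put
\[
w=\cG\big[g(z)-\one_+g(K(p))\big]-G(\cdot,0)p(0).
\]
Then $Pv-\one_+p=Pw$ on $J$. The operators $Q\cG$ and $\cA$ only integrate over the past. Hence $v=w$ on $[-T,0)$, and $\|z\|_-\leq q\|z\|_-+\|w\|$. By \eqref{eq:aged} we also have $\|z-K(p)\|_+\leq C_0\|z\|_-+C_0\|w\|$. Therefore
\[
\Sigma:=\|z\|_-+\|z-K(p)\|_+\leq C_1\|w\|\leq C_1\big(\kappa L_g\Sigma+3|p(0)|\big).
\]
Now \eqref{eq:k} gives $\Sigma\leq6C_1|p(0)|$. In particular $|z(0)|\leq C|p(0)|$.

\emph{Step 3: all positive times.}
In both cases $|z(0)|\leq CR$, and since $\phi(t)\geq\Lambda t$ for $t\geq0$,
\[
|z(t)-K(p(t))|\leq C\e^{-\Lambda t}R\qquad(0\leq t\leq T).
\]
We continue $z$ and $p$ beyond $T$ and put $w=Pv-p$. For $t\geq T$, estimates \eqref{eq:slave} and \eqref{eq:growth} give
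\[
|z(t)-K(p(t))|\leq C_0|w(t)|+C\e^{-3\Lambda T}\e^{\omega t}R,
\]
while
\[
|w(t)|\leq C\e^{-\Lambda T}R+L_g\int_T^t(t-s)^{-\theta}|z(s)-K(p(s))|\dd s .
\]
We enlarge $\omega$ so that $C_0L_g\Gamma(\delta)\omega^{-\delta}\leq\frac12$. Multiplying by $\e^{-\omega t}$ and taking suprema over bounded intervals, we obtain $|z(t)-K(p(t))|\leq C\e^{-\Lambda T}\e^{\omega t}R$ for $t\geq T$. This proves (d).

\subsection{Orbits without an Initial Layer}
We restrict the cut $\mu(t)=2\Lambda-at$ to $[-T,0]$ and solve $z=(0,\e^{tB}p)+\cN z$ for $p\in P_{2\Lambda}Y_1$. By Lemma~\ref{lem:lin}(c), $z$ solves \eqref{eq:main}. Since $P_{2\Lambda}G(0,s)=0$ for $s\leq0$, we have $P_{2\Lambda}v(0)=p$. Since $\e^{tB}p=-G(t,0)p$ for $t<0$, we have $\|z\|\leq C_0|p|$. As $\phi\geq-\frac52\Lambda T$, it follows from \eqref{eq:growth} that
\[
|z(t-T)|\leq C\e^{5\Lambda T/2}\e^{\omega t}|p|\qquad(t\geq0).
\]
Inserting this into \eqref{eq:slave} gives (e). The proof of Theorem~\ref{thm:main} is complete.\qed

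\section{Two Examples}\label{sec:ex}

\subsection{The FitzHugh-Nagumo Equation in Any Dimension}
Consider
\[
\epsilon\partial_tu=\Delta u+u(1-u)(u-\alpha)-v,\qquad\partial_tv=\Delta v+u-\beta v
\]
with $\alpha,\beta>0$ on $\T^d$ or $\R^d$. Slow manifolds near $u=0$ were obtained in \cite[Section 6.2]{HK} on the circle. For any $d$, take $X_1=Y_1=H^s$ with $s>d/2$, $A=\Delta-\alpha$, $B=\Delta-1$ and $\gamma=\delta=1$. If $(1+\alpha)u^2-u^3$ is cut off smoothly outside a small ball of $H^s$, then $L_f<\alpha$ and the system is admissible. Theorem~\ref{thm:main} gives a $C^\infty$ manifold and a reduced equation of accuracy $\exp(-c/\epsilon^2)$. They describe the original system as long as $u$ stays in that ball.

\subsection{A Reaction-Diffusion System without Slow Manifolds}
Let $\Omega$ be a closed connected Riemannian manifold, or a smooth bounded domain with Neumann conditions. Let $0=\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of $-\Delta$. For $\nu\geq0$ we consider
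\begin{equation}\label{eq:rd}
\epsilon\partial_tu=\nu\Delta u-u+v_1,\qquad\partial_tv=\Delta v-v+g(x,u,v),
\end{equation}
where $u\in\R$, $v\in\R^m$, and $g$ is Lipschitz and compactly supported with $g(x,0,0)=0$. This system is admissible with $X_1=L^2(\Omega)$, $Y_1=L^2(\Omega)^m$ and $\gamma=\delta=1$. All forward orbits are bounded, and $\cK_\epsilon$ is bounded uniformly in $\epsilon$. If the gaps $\lambda_{n+1}-\lambda_n$ are unbounded, then slow manifolds exist by Theorem~\ref{thm:gap}(a). We prove the converse.

\begin{theorem}\label{thm:rd}
Suppose that $\lambda_{n+1}-\lambda_n\leq D$ for all $n$. Each of the following assertions holds for all $\epsilon\in(0,1]$ and $\nu\geq0$, with $g$ independent of $\epsilon$ and $\nu$.
\begin{enumerate}[(a)]
\item There is a $C^\infty$ nonlinearity $g$ with $m=5$ such that $\df(\epsilon)>0$.
\item On $\T^d=\R^d/(2\pi\mathbb Z)^d$, $d\geq3$, there is a $C^\infty$ nonlinearity $g=g(u,v)$ with $m=7+2d$ such that $\df(\epsilon)\geq\exp(-C\epsilon^{-2}\log^2(\e/\epsilon))$.
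\item On the same tori there is a Lipschitz nonlinearity $g=g(u,v)$ such that $\df(\epsilon)\geq\exp(-C\epsilon^{-2})$.
\end{enumerate}
\end{theorem}

On $\T^d$ with $d\geq3$ one can take $D=3$, since all positive integers congruent to $1$ or $2$ modulo $4$ are sums of three squares. Sums of two squares have density zero. Hence all smooth systems \eqref{eq:rd} on $\T^d$ have slow manifolds for small $\epsilon$ if and only if $d\leq2$.

We fix eigenfunctions $\psi_n$ for $\lambda_n$, with $\psi_0=1$. They are real in case (a). In cases (b) and (c) we take $\psi_n=\e^{\mathrm ik_n\cdot x}$.

\begin{lemma}\label{lem:switch}
For all $i,j$ there is a smooth function $U_{ij}(t,x)$, vanishing for $t\notin[\frac13,\frac23]$, such that the solution of
\[
\partial_ty=\Delta y+U_{ij}\e^{-\lambda_jt}\psi_j,\qquad y(0)=0,
\]
equals $\e^{-\lambda_it}\psi_i$ for $t\geq1$. In case (a), $U_{ij}$ is real. In cases (b) and (c), $\|U_{ij}\|_{C^\ell}\leq C_\ell(1+i)^{\ell/2}$ if $|i-j|=1$.
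\end{lemma}

\begin{proof}
In cases (b) and (c), take $U_{ij}=\chi'(t)\e^{(\lambda_j-\lambda_i)t}\psi_i/\psi_j$. In case (a), choose interior balls $O\Subset O'$ with $\psi_j\neq0$ on $O'$. The heat equation is null controllable: any $L^2$ datum can be steered to zero in any positive time by an $L^2$ source supported in $O$. For this see \cite{LR} for closed manifolds and \cite{FI} for Neumann conditions. By subtracting such a controlled solution from $\e^{-\lambda_it}\psi_i$, we find a solution $y^0$ of the heat equation with a source supported in $[\frac13,\frac23]\times\overline O$, which vanishes for $t\leq\frac13$ and equals $\e^{-\lambda_it}\psi_i$ for $t\geq\frac23$.

Take $\eta\in C_c^\infty(O')$ with $\eta=1$ near $\overline O$, and put $y=(1-\eta)y^0+\eta\chi(t)\e^{-\lambda_it}\psi_i$. Then
\[
(\partial_t-\Delta)y=2\nabla\eta\cdot\nabla y^0+y^0\Delta\eta+(\partial_t-\Delta)(\eta\chi\e^{-\lambda_it}\psi_i).
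\]
This function is smooth by interior regularity, and it is supported in $[\frac13,\frac23]\times\operatorname{supp}\eta$. We divide it by $\e^{-\lambda_jt}\psi_j$ to get $U_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rd}]
Let $M_{n,\ell}$ be the sum of the $C^\ell$ norms of $U_{n+1,n}$, $U_{n,n+1}$ and $\psi_{n+1}$.

\emph{Step 1: a clock.}
Let $\rho\colon\R\to(0,1)$ be an increasing diffeomorphism with $\rho=\e^t$ for $t\leq-2$ and $\rho=1-1/\log t$ for $t\geq10$. For large $t$ we have $\partial_\rho=t\log^2t\,\partial_t$. Suppose that a smooth function $F(t,x)$ satisfies
\begin{equation}\label{eq:flat}
\partial_t^j\nabla_x^\ell F=O(t^{-1-j})\quad\text{as }t\to\infty,\quad\text{for all }j,\ell\geq0 .
\end{equation}
Then $F$, written as a function of $(\rho,x)$, extends smoothly by zero to $\rho\geq1$.

We define an angle $\vartheta(t)$, vanishing for $t\leq0$, in the three cases by
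\[
\text{(a) }\ \vartheta=\pi\sum_{n\geq0}\chi\Big(\frac t{\tau_n}-1\Big),\qquad\text{(b) }\ \dot\vartheta=\tfrac12(1-\rho)^2\chi,\qquad\text{(c) }\ \dot\vartheta=\tfrac12\chi .
\]
Here $\tau_{n+1}\geq2\tau_n$, $\tau_n\geq M_{n,n}$, and $\tau_0$ is so large that $\dot\vartheta\leq\frac12$. The function $\dot\rho/\rho$ satisfies \eqref{eq:flat}, and so does $\dot\vartheta$ in case (a). In the other cases $\dot\vartheta$ is a polynomial in $\rho$ for large $t$. Hence $\xi(t)=\rho\e^{\mathrm i\vartheta}$ solves an equation
\[
\dot\xi=H(|\xi|)\xi,
\]
where $H\colon[0,\infty)\to\C$ is smooth and equals $1$ near $0$.

Let $I_n=[t_n,t_n+L_n]$ be the interval on which $\vartheta-n\pi\in[\frac\pi6,\frac{5\pi}6]$. Then $t_n>n$ and $L_n>3$. In case (a), $I_n\subset[\tau_n,2\tau_n]$ and $L_n$ is a fixed multiple of $\tau_n$. In case (b), $L_n\geq\log^2t_n$ for large $n$. Put $\alpha(t)=D'\operatorname{Im}\xi(t)$ with $D'=2(D+1)/\rho(0)$. Then $|\alpha|\leq D'$, all derivatives of $\alpha$ are bounded, and
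\begin{equation}\label{eq:alpha}
(-1)^n\alpha\geq D+1\quad\text{on }I_n.
\end{equation}

\emph{Step 2: a linear system.}
Let $W>0$ solve $\dot W=\chi(-t)W$ with $W=\e^t$ for $t\leq-1$. We consider
\begin{equation}\label{eq:lin}
\begin{aligned}
\epsilon\partial_tu&=\nu\Delta u-u+v_1,\\
\partial_tv_1&=\Delta v_1+\chi''(t+1)W(t)^{-1}\operatorname{Re}w_0,\\
\partial_tw_0&=\Delta w_0+(\chi(-t)-\alpha)w_0+V_{01}w_1+\beta_0u,\\
\partial_tw_1&=\Delta w_1+\alpha w_1+V_{10}w_0+\beta_1u,
\end{aligned}
\end{equation}
where $w_0,w_1$ are real in case (a) and complex otherwise. The coefficients $V_{01},V_{10},\beta_0,\beta_1$ vanish outside $\bigcup I_n$. On $I_n$, let $j=n\bmod2$, $j'=1-j$, $\tau=t-t_n$ and $\Phi(t)=\int_{t_n}^t|\alpha|$, and set
\begin{align*}
V_{j'j}&=\e^{-L_n+2\Phi}\,U_{n+1,n}(\tau),\\
V_{jj'}&=-\e^{L_n-2\Phi+(\lambda_{n+1}-\lambda_n)(L_n-2)}\,U_{n,n+1}(\tau-L_n+2),\\
\beta_{j'}&=-\e^{-L_n}\chi'(\tau-L_n+1)\,\psi_{n+1},\qquad\beta_j=0.
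\end{align*}
These act one after the other, for $\tau$ in $(0,1)$, $(L_n-2,L_n-1)$ and $(L_n-1,L_n)$. By \eqref{eq:alpha}, $\Phi\geq(D+1)(L_n-2)$ on the support of $V_{jj'}$. So all three coefficients have $C^\ell$ norm at most $C_\ell M_{n,\ell}\e^{-L_n}$ on $I_n$. In cases (a) and (b) they therefore satisfy \eqref{eq:flat}. In case (c) they and their time derivatives are bounded, and their spatial gradients are $O(\sqrt t)$.

Up to time $t_0$, system \eqref{eq:lin} has a bounded, spatially constant solution with $w_1=0$, $w_0>0$, $w_0=W$ for $t\leq0$, $v_1=\chi'(t+1)$, and $u=0$ for $t\leq-1$. We continue it to all times. For $t\geq0$ it satisfies
\begin{equation}\label{eq:u}
v_1=0,\qquad u(t)=\e^{-t/\epsilon}u(0)\geq\e^{-(t+1)/\epsilon}.
\end{equation}
By Gronwall's inequality in $L^\infty$, all its components are bounded by $C\e^{C\max\{t,0\}}$, uniformly in $\epsilon$ and $\nu$.

\emph{Step 3: the slow components vanish.}
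Suppose that $w_j(t_n)=b_n\psi_n$ with $b_n\in\R$, and $w_{j'}(t_n)=0$. This holds for $n=0$ with $b_0>0$. We apply Lemma~\ref{lem:switch} first to $\e^{-\Phi}w_{j'}$ and then to $\e^\Phi w_j$, and obtain
\begin{alignat*}{2}
\e^{\Phi}w_j&=b_n\e^{-\lambda_n\tau}\psi_n&\qquad&(0\leq\tau\leq L_n-2),\\
\e^{-\Phi}w_{j'}&=b_n\e^{-L_n-\lambda_{n+1}\tau}\psi_{n+1}&&(1\leq\tau\leq L_n-1),\\
w_j&=0&&(\tau=L_n-1).
\end{alignat*}
Let $r_n=t_n+L_n-1$. On $[r_n,t_{n+1}]$ we then have $w_j=0$ and $w_{j'}=b(t)\psi_{n+1}$, where $b$ is real and
\begin{equation}\label{eq:amp}
\dot b=\big((-1)^n\alpha-\lambda_{n+1}\big)b-\e^{-L_n}\chi'(t-r_n)u.
\end{equation}
So the assumed form is reproduced at $t_{n+1}$, with $b_{n+1}=b(t_{n+1})$.

Assume that $b$ has no zero in any of the intervals $[r_i,t_{i+1}]$ up to time $r_n+1$. Then it is positive there. Let $\lambda(t)=\lambda_{i+1}$ for $t\in[t_i,t_{i+1})$. Since $u>0$, the preceding formulas give
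\[
b(r_n)\leq b_0\exp\Big(D'r_n-\int_{t_0}^{r_n}\lambda\dd t\Big).
\]
On the other hand, we integrate \eqref{eq:amp} over $[r_n,r_n+1]$. From $b(r_n+1)>0$ and \eqref{eq:u} we get
\[
b(r_n)\geq\e^{-L_n-D'}u(r_n+1)\geq\exp\big(-L_n-D'-(r_n+2)/\epsilon\big).
\]
As $L_n\leq r_n+1$ and $r_n\geq2$, we conclude that
\begin{equation}\label{eq:mean}
\frac1{r_n}\int_{t_0}^{r_n}\lambda\dd t\leq\frac C\epsilon .
\end{equation}
The left-hand side tends to infinity with $n$, because $\lambda(t)\to\infty$. Hence $b$ has a first zero $t_*$. At this time $v_1$, $w_0$ and $w_1$ vanish identically, while $u(t_*)\geq\e^{-(t_*+1)/\epsilon}$.

On the torus, $\lambda_n\geq n$. For large $n$, both $r_n$ and $t_n-t_{\lceil n/2\rceil}$ are comparable to $n\log^2n$ in case (b), and to $n$ in case (c). So the left-hand side of \eqref{eq:mean} is at least $cn$, and \eqref{eq:mean} fails for some $n\leq C'/\epsilon$. Therefore
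\begin{equation}\label{eq:tstar}
t_*\leq C\epsilon^{-1}\log^2(\e/\epsilon)\ \text{ in case (b)},\qquad t_*\leq C\epsilon^{-1}\ \text{ in case (c)}.
\end{equation}

\emph{Step 4: the autonomous system.}
We add the equation $\partial_t\xi=\Delta\xi+H(|\xi|)\xi$ to \eqref{eq:lin} and let $v=(v_1,w_0,w_1,\xi)$. We replace $\alpha$ by $D'\operatorname{Im}\xi$. In all other time-dependent coefficients we substitute $t=\rho^{-1}(|\xi|)$ and extend by zero to $|\xi|\geq1$. These coefficients are constant near $\xi=0$. In cases (a) and (b) they are smooth by \eqref{eq:flat}.

In case (c) we first apply the retraction $\pi_{\e^{-t}}$ pointwise to the factors $u,w_0,w_1$ which multiply $V_{01},V_{10},\beta_0,\beta_1$. The resulting terms are uniformly Lipschitz in these factors. They are $O(\e^{-t})$, and their Lipschitz constants in $t$ and $x$ are $O(\sqrt t\,\e^{-t})$. So they are Lipschitz in $\xi$ and $x$ as well.

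Finally, we add $v$ to the reaction terms of the slow equations and multiply the sum by a smooth compactly supported function which equals $1$ when all unknowns have modulus at most $1$. This defines $g$ in \eqref{eq:rd}.

One bounded complete solution is given by $u=v_1=w_0=w_1=0$ and $\xi=\xi(t)$. For a second one, we keep $\xi(t)$ and multiply the solution of Step 2 by $\e^{-Ct_*}$, with $C$ so large that its components are at most $\e^{-t_*}$ up to time $t_*$. No truncation is then active, so this is a solution of \eqref{eq:rd} on $(-\infty,t_*]$, and it has a bounded continuation. At time $t_*$ the two solutions have the same $v$. Hence
\[
\df(\epsilon)\geq\exp(-Ct_*/\epsilon).
\]
This proves (a), and together with \eqref{eq:tstar} it gives the bounds in (b) and (c).

It remains to remove the dependence on $x$ on the torus. We add $d$ complex unknowns with $\partial_t\xi_i=\Delta\xi_i+\xi_i$, truncated as above, and use the steady states $\xi_i=\e^{\mathrm ix_i}$ in both solutions. In the coefficients $V_{01},V_{10},\beta_0,\beta_1$ we replace $x_i$ by $\arg\xi_i$ and multiply by $\prod_i\chi(|\xi_i|)$.
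\end{proof}

\section{Outlook}\label{sec:out}

For self-adjoint slow operators and attracting critical manifolds satisfying \eqref{eq:nh}, we have determined when exact slow manifolds always exist and what the best substitute is otherwise. Several questions lie outside these results. The proof of Lemma~\ref{lem:lin} uses the spectral theorem, so we do not cover general generators $B$ on Banach spaces, which \cite{HK} allows when there is a gap. Our bounds on the derivatives of $K$ are uniform in $\epsilon$ only at first order. For $C^\infty$ reaction terms, Corollary~\ref{cor:opt} and Theorem~\ref{thm:rd}(b) identify the power $\epsilon^{-2}$ in the exponent but leave a factor $\log^2(1/\epsilon)$ undecided. Lastly, the counterexamples are not analytic, and we do not know whether a polynomial reaction-diffusion system can have $\df(\epsilon)>0$ for all small $\epsilon$.

\begin{thebibliography}{99}
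\bibitem{AN} S.~Agmon and L.~Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl. Math.} 20 (1967), 207--229.
\bibitem{BLZ} P.~W.~Bates, K.~Lu and C.~Zeng, Existence and persistence of invariant manifolds for semiflows in Banach space, \emph{Mem. Amer. Math. Soc.} 135 (1998), no.~645.
\bibitem{DT} A.~Debussche and R.~Temam, Convergent families of approximate inertial manifolds, \emph{J. Math. Pures Appl.} 73 (1994), 489--522.
\bibitem{EKZ} A.~Eden, V.~Kalantarov and S.~Zelik, Counterexamples to the regularity of Ma\~n\'e projections and global attractors, arXiv:1108.0217.
\bibitem{EHK} M.~Engel, F.~Hummel and C.~Kuehn, Connecting a direct and a Galerkin approach to slow manifolds in infinite dimensions, arXiv:2102.13533.
\bibitem{Fen} N.~Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.
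\bibitem{FMT} C.~Foias, O.~Manley and R.~Temam, Modelling of the interaction of small and large eddies in two dimensional turbulent flows, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 22 (1988), 93--118.
\bibitem{FI} A.~V.~Fursikov and O.~Yu.~Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.
\bibitem{HK} F.~Hummel and C.~Kuehn, Slow manifolds for infinite-dimensional evolution equations, arXiv:2008.10700.
\bibitem{KS1} C.~Kuehn and J.-E.~Sulzbach, Fast reactions and slow manifolds, arXiv:2301.09368.
\bibitem{KS2} C.~Kuehn and J.-E.~Sulzbach, Renormalized invariant manifolds, arXiv:2609.37005.
\bibitem{KX} I.~Kukavica and Q.~Xu, Quantitative decay for linear parabolic equations, arXiv:2609.30630.
\bibitem{LR} G.~Lebeau and L.~Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.
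\bibitem{Mes} V.~Z.~Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, \emph{Math. USSR-Sb.} 72 (1992), 343--361.
\bibitem{Mik} M.~Miklav\v ci\v c, A sharp condition for existence of an inertial manifold, \emph{J. Dynam. Differential Equations} 3 (1991), 437--456.
\bibitem{PR} E.~Pinto de Moura and J.~C.~Robinson, Log-Lipschitz continuity of the vector field on the attractor of certain parabolic equations, arXiv:1008.4949.
\bibitem{Zel} S.~Zelik, Inertial manifolds and finite-dimensional reduction for dissipative PDEs, arXiv:1303.4457.
\end{thebibliography}

\end{document}
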